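\documentclass[a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[textwidth=13.5cm,top=3cm,bottom=3cm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmV}[thm]{Vanishing Theorem}
\newtheorem{thmF}[thm]{Freeness Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\W}{\mathrm W}
\newcommand{\Wt}{\mathrm W^\bullet}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Weyl}{\mathfrak W}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\form}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
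\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Central Involutions and\\ Twisted Witt Groups of Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zibrowius's Vanishing Theorem lists the line bundles on a flag variety over
an algebraically closed field whose twisted Witt groups are not all zero. We
give a short proof, valid over every field of characteristic not two, and
condense the list into one congruence: the weight of the line bundle must be
a sum of roots of the Levi subgroup modulo two.

Vanishing is caused by a central element of order two, and non-vanishing
follows from vanishing by a Gysin sequence. No K-theory is needed. We also
show that the accompanying Structure Theorem is false as stated, and we prove
a restricted version.
\end{abstract}

\tableofcontents

\section*{Introduction}
Consider a flag variety $G/P$ under a split simply connected semisimple group
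$G$, over a field of characteristic not two. Every line bundle on $G/P$ is the
bundle $\cL_\lambda$ of a character $\lambda$ of $P$. This note is about the
following question:
\begin{quote}
For which $\lambda$ is the total Witt group
$\Wt(G/P,\cL_\lambda)=\bigoplus_{i\in\Z/4}\W^i(G/P,\cL_\lambda)$ non-zero?
\end{quote}
Calm\`es and Fasel \cite{CF} found a sufficient condition for vanishing by
writing $G/P$ as a $\mathbb P^1$-bundle. Over algebraically closed fields, the
complete answer is the Vanishing Theorem of Zibrowius
\cite[Theorem~1.3]{Z}, which takes the form of rules for marking the Dynkin
diagram, type by type. We prove it in the following form, in which $X^*$ is
the weight lattice and $\Theta$ is the set of simple roots of the Levi subgroup
of $P$.

\begin{thm*}
Over any field of characteristic not two,
\[
\Wt(G/P,\cL_\lambda)\neq0\quad\Longleftrightarrow\quad\lambda\in\Z\Theta+2X^* .
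\]
\end{thm*}

The only earlier argument for general $G/P$ that we know is the one in
\cite{Z}. It identifies Witt groups with the Tate cohomology of K-groups,
passes to the representation ring of $P$ by theorems of Panin and Steinberg,
determines the involution on this ring through inverse Cartan matrices, and
studies the Tate cohomology of the ring and its quotients. The more precise
computations in \cite{BC}, \cite{HMX} and, for Witt-sheaf cohomology,
\cite{HMW} concern particular families.

None of those steps is used here. Our starting point is that the twisted Witt
groups vanish whenever an involution in the centre of $G$ acts on the line
bundle by $-1$. This is a consequence of homotopy invariance and of the Witt
groups of Laurent extensions. If $\lambda\notin\Z\Theta+2X^*$, then after a
change of parabolic subgroup $G/P$ is fibred in flag varieties that have such
an involution. This proves one implication. That implication in turn forces
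multiplication by certain Euler classes to be bijective, which yields the
other.

A second main statement of \cite{Z}, the Structure Theorem
\cite[Theorem~1.1]{Z}, asserts that the twists with non-zero Witt groups form
a group, and that each non-zero $\Wt(G/P,\cL)$ is free of rank one over
$\Wt(G/P)$. The first assertion is immediate from the theorem above.
\emph{The second is false}: it fails for the Grassmannian of planes in
four-space. We give the counterexample and prove freeness under an additional
hypothesis. For $\SL_n$ over an algebraically closed field, the two results
together settle all cases.

\subsection*{Sources}
Fibring $G/P$ over a flag variety with one more simple root in its Levi
subgroup is the method of \cite{CF}. The use of self-dual representations and
of the longest element of the Weyl group of the Levi subgroup comes from
\cite{Z}. Euler classes and Gysin sequences of sphere bundles are applied to
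flag varieties of type~$A$ in \cite{HMW}, and the analogue of our
counterexample for Witt-sheaf cohomology can be read off from Theorems~1.1
and~1.2 there. Lemma~\ref{lem:fixed} is modelled on a classical fact about real
groups, namely that the elements $\alpha^\vee(-1)$ for real roots $\alpha$
account for the components of a Cartan subgroup (cf.\ \cite[Chapter~VII]{Kn}).

\section{Statement of the results}
\subsection{A vanishing criterion}
Throughout, $k$ is a field of characteristic not two, and $G$ is a split simply
connected semisimple group over $k$ with split maximal torus $T$. We write
$X^*$ and $X_*$ for the characters and cocharacters of $T$, $R$ for the roots,
$\Sigma$ for a base of $R$, and $\omega_\sigma$ ($\sigma\in\Sigma$) for the
fundamental weights. Thus $X_*$ is the coroot lattice. The symbol $\equiv$
between weights means congruence modulo $2X^*$, and for $S\subset\Sigma$ we
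put
\[
\gamma_S:=\sum_{\theta\in S}\theta .
\]

A subset $\Theta\subset\Sigma$ determines a parabolic subgroup $P=P_\Theta$
containing the positive root subgroups, with Levi subgroup $L=L_\Theta$ and
Weyl group $\Weyl_\Theta$. (In \cite{Z} the opposite parabolic is used. By
\eqref{eq:levi} below this makes no difference.) The characters of $P$, or of
$L$, are the $\lambda\in X^*$ with $\pair\lambda{\theta^\vee}=0$ for all
$\theta\in\Theta$. The map $\lambda\mapsto\cL_\lambda:=G\times^Pk_\lambda$
identifies them with $\Pic(G/P)$.

\begin{thmV}\label{thm:main}
For a character $\lambda$ of $P$, the group $\Wt(G/P,\cL_\lambda)$ is non-zero
if and only if $\lambda\in\Z\Theta+2X^*$, that is, if and only if
$\lambda\equiv\gamma_S$ for some $S\subset\Theta$.
\end{thmV}

\subsection{The criterion in terms of marks}\label{sec:marks}
Call the nodes of the Dynkin diagram outside $\Theta$ white. A \emph{mark} is a
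set of white nodes. It stands for the sum of their fundamental weights. Each
connected component $C=\{\theta_1,\dots,\theta_l\}$ of $\Theta$, numbered as in
\cite{Bou}, contributes the following marks and no others.
\begin{center}
\begin{tabular}{lp{8cm}}
\toprule
component & marks\\
\midrule
$A_l$, $l$ odd & one mark, consisting of the white neighbours of
$\theta_1,\theta_3,\dots,\theta_l$, except for a neighbour attached as the
short end of a double edge\\
$B_l\subset B_n$; $D_l\subset D_n$, $l$ even & the neighbour of $C$ (if $l<n$)\\
$D_4,D_6,D_7\subset E_n$ & each neighbour of $C$ separately\\
$D_5\subset E_n$ & the white node attached to $\theta_4$ or $\theta_5$\\
$E_7\subset E_8$; $B_3,C_3\subset F_4$ & the neighbour of $C$\\
$B_2\subset F_4$ & the white neighbour of the long root of $C$\\
\bottomrule
\end{tabular}
\end{center}
This is the marking scheme of \cite[\S1.3]{Z}, where the first row is spelled
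out separately for each ambient type. (A component consisting of the long
simple root of $C_n$ has to be counted there as type $C_1$.) So
\cite[Theorem~1.3]{Z} is the algebraically closed case of the next statement.

\begin{cor}\label{cor:marks}
The group $\Wt(G/P,\cL_\lambda)$ is non-zero if and only if $\lambda$ is
congruent to a sum of marks.
\end{cor}

\subsection{Freeness and its failure}
The following theorem is a step in the proof of Theorem~\ref{thm:main}.

\begin{thmF}\label{thm:free}
Let $\lambda$ be a character of $P$, and let $\lambda\equiv\gamma_S$ with
$S\subset\Theta$. Assume that
\begin{enumerate}
\item[(i)] every component of $\Theta$ that meets $S$ is of type $A$, and
\item[(ii)] every $S'\subset\Theta$ with $\lambda\equiv\gamma_{S'}$ contains $S$.
\end{enumerate}
Then $\Wt(G/P,\cL_\lambda)$ is free of rank one over $\Wt(G/P)$, on a product
of Euler classes of total degree $2|S|$.
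\end{thmF}

Some hypothesis is necessary:

\begin{prop}\label{prop:counter}
Let $k$ be algebraically closed. Suppose that the canonical bundle of $G/P$ is
a square and that $\cL$ is not. Then some non-zero element of $\Wt(G/P)$
annihilates $\Wt(G/P,\cL)$.
\end{prop}

For example, the Grassmannian of planes in $k^4$ has
$\Sigma=\{\sigma_1,\sigma_2,\sigma_3\}$, $\Theta=\{\sigma_1,\sigma_3\}$ and
canonical bundle $\cO(-4)$. As $\omega_{\sigma_2}\equiv\sigma_1$, its
$\cO(1)$-twisted total Witt group is non-zero, in agreement with \cite{BC}. By
the proposition this group is not free, contrary to \cite[Theorem~1.1]{Z}. The
error lies in the proof of \cite[Proposition~4.7]{Z}, where the
\emph{non-negative} solutions of an inhomogeneous linear system are taken to be
a translate of those of the homogeneous system. In our example the system says
that $j_1+j_2$ is odd, and it has two minimal solutions.

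More generally, let $G/P$ be the variety of flags in $k^n$ with successive
quotients of dimensions $d_1,\dots,d_r$. If all $d_i$ are even, the canonical
bundle is a square, and for algebraically closed $k$
Proposition~\ref{prop:counter} applies to every non-square $\cL$. If some $d_i$
is odd, then $\Theta$ is linearly independent modulo $2X^*$, and
Theorem~\ref{thm:free} applies to every non-zero total Witt group.

\section{Witt groups and group actions}
\subsection{Standard facts}
Let $Y$ be a smooth quasi-projective variety over $k$ with a line bundle $\cL$.
We use Balmer's Witt groups $\W^i(Y,\cL)$ \cite{Bal05} and their products
\cite{GN}. A vector bundle with a non-degenerate symmetric or alternating
$\cL$-valued form has a class in $\W^0$ or $\W^2$, respectively. Multiplication
by the class $[\mathcal M]\in\W^0(Y,\mathcal M^2)$ of a line bundle is
bijective, so twists only matter up to squares.

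A map of line bundles $\cL'\to\cL$ that covers a morphism $Y'\to Y$ and is
a linear isomorphism on fibres induces a pull-back
$\Wt(Y,\cL)\to\Wt(Y',\cL')$. Multiplying the map by a unit $u$ on $Y'$
multiplies the pull-back by the rank one form $\form u$. We need four further
facts, and we omit pull-backs of line bundles from the notation.

\begin{description}
\item[Mayer--Vietoris \cite{Bal01,Bal05}.]
A cover by two open subsets gives the usual long exact sequence.

\item[Homotopy invariance \cite{Bal01,Bal05}.]
Pull-back along a Zariski locally trivial fibration with fibre $\A^n$ is
bijective. In particular,
\begin{equation}\label{eq:levi}
\Wt(G/P,\cL_\lambda)\cong\Wt(G/L,\cL_\lambda).
\end{equation}

\item[Laurent extensions {\cite[Theorem~8.13]{BG}}.]
Let $t$ be the coordinate on $\Gm$ and $p\colon\Gm\times Y\to Y$ the
projection. Every element of $\Wt(\Gm\times Y,\cL)$ is uniquely of the form
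\begin{equation}\label{eq:laurent}
p^*y_0+\form t\,p^*y_1\qquad\text{with }y_0,y_1\in\Wt(Y,\cL).
\end{equation}
(The reference treats trivial $\cL$. The general case follows by
Mayer--Vietoris and the Five Lemma, as both $p^*$ and $\form tp^*$ are
pull-backs.)

\item[Gysin sequence {\cite[\S2]{Nen}}.]
Let $\cV$ be a vector bundle of rank $r$ on $Y$, and let $\cV^\times$ be the
complement of its zero section. Localization and the Thom isomorphism give a
long exact sequence
\begin{multline}\label{eq:gysin}
\cdots\to\W^{i-r}(Y,\cL\otimes\det\cV)\xrightarrow{\;e(\cV)\;}\W^i(Y,\cL)
\to\W^i(\cV^\times,\cL)\\
\to\W^{i-r+1}(Y,\cL\otimes\det\cV)\to\cdots
\end{multline}
The Euler class $e(\cV)\in\W^r(Y,\det\cV^*)$ is the class of the Koszul complex
$\bigoplus_j\Lambda^j\cV^*[j]$, with zero differential and the wedge pairing.
For $r=2$ the two outer terms form a hyperbolic summand, so up to sign $e(\cV)$
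is the class of the alternating bundle $(\cV^*,\wedge)$.
\end{description}

\subsection{Central involutions}
\begin{prop}\label{prop:central}
Let a split simply connected semisimple group $H$ act on $Y$, and let $\cL$ be
an $H$-equivariant line bundle. Let $\mu$ be a cocharacter of a split maximal
torus of $H$ such that $\mu(-1)$ acts trivially on $Y$ and by $-1$ on $\cL$.
Then $\Wt(Y,\cL)=0$.
\end{prop}

\begin{proof}
We compute in two ways the pull-back along the map of line bundles
\[
f\colon\Gm\times\cL\to\cL,\qquad(t,v)\mapsto t\cdot\mu(t)v .
\]
The matrix $\mathrm{diag}(t,t^{-1})$ is a product of elementary matrices over
$k[t^{\pm1}]$. Since $\mu$ is a sum of coroots, it follows that $\mu(t)$ is a
product of root elements $x_\alpha(c)$ with $c\in k[t^{\pm1}]$. Replacing every
$c$ by $sc$, with $s\in\A^1$, gives a homotopy between $f$ and the map
$(t,v)\mapsto tv$. Hence $f^*=\form tp^*$.

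On the other hand, $f(-t,v)=f(t,v)$ by assumption. So $f$ factors through the
double cover $q(t,v)=(t^2,v)$, say $f=gq$. Given $x\in\Wt(Y,\cL)$, write
$g^*x=p^*y_0+\form tp^*y_1$. Then
\[
\form tp^*x=q^*g^*x=p^*y_0+\form{t^2}p^*y_1=p^*(y_0+y_1).
\]
Uniqueness in \eqref{eq:laurent} gives $x=0$.
\end{proof}

\section{Root systems modulo two}
Let $\lambda$ be a character of $P$. We say that a cocharacter $\mu$ is even or
odd on a weight $\nu$ if $\pair\nu\mu$ is so. By linear algebra over $\Z/2$, we
have $\lambda\notin\Z\Theta+2X^*$ if and only if some cocharacter is even on
$\Theta$ and odd on $\lambda$. For Proposition~\ref{prop:central} we want one
that is even on \emph{all} roots. The second lemma of this section provides it
when $P$ is maximal, and the first will reduce us to that case.

\subsection{Fixed roots}
Let $w$ be the longest element of $\Weyl_\Theta$. It is an involution, it fixes
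$\lambda$, and $-w$ permutes $\Theta$.

\begin{lem}\label{lem:fixed}
We have $\lambda\notin\Z\Theta+2X^*$ if and only if there is a root $\alpha$
with $w\alpha=\alpha$ and $\pair\lambda{\alpha^\vee}$ odd.
\end{lem}

\begin{proof}
Suppose $\lambda\equiv\gamma_S$ with $S\subset\Theta$. Then
$\pair{\gamma_S}{\theta^\vee}$ is even for all $\theta\in\Theta$, so the
reflections in $\Theta$ preserve the coset $\gamma_S+2\Z\Theta$. Hence
$\gamma_S+\gamma_{-wS}=\gamma_S-w\gamma_S$ lies in $2\Z\Theta$. This means
$-wS=S$, so $w\gamma_S=-\gamma_S$. If $w\alpha=\alpha$, it follows that
$\pair{\gamma_S}{\alpha^\vee}=0$ and that $\pair\lambda{\alpha^\vee}$ is even.

Conversely, let $\mu_0$ be even on $\Theta$ and odd on $\lambda$. In the same
way $w\mu_0\in\mu_0+2\Z\Theta^\vee$. So
$\frac12(\mu_0+w\mu_0)\in\mu_0+\Z\Theta^\vee$ is a $w$-fixed cocharacter that
is odd on $\lambda$. Let $\mu$ be a shortest cocharacter with these two
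properties, with respect to a Weyl-invariant inner product.

Write $\mu$ as a sum of as few coroots as possible, and let $\alpha^\vee$ be
one of them. No two summands have negative inner product, since their sum would
then be a coroot or zero. Rescaling so that $|\alpha^\vee|^2=2$, we therefore
have $(\mu,w\alpha^\vee)=(\mu,\alpha^\vee)\geq2$.

If $w\alpha\neq\alpha$, then $\delta:=\alpha^\vee+w\alpha^\vee$ is $w$-fixed
and even on $\lambda$, and $|\delta|^2<8\leq2(\mu,\delta)$. So $\mu-\delta$ is
shorter than $\mu$, a contradiction. Thus $w\alpha=\alpha$. Now
$\mu-\alpha^\vee$ is $w$-fixed and shorter than $\mu$, hence even on $\lambda$.
So $\alpha^\vee$ is odd on $\lambda$.
\end{proof}

The condition of Calm\`es and Fasel is the case in which $\alpha$ is simple.

\subsection{Maximal parabolic subgroups}
\begin{lem}\label{lem:maximal}
If $\Sigma=\Theta\sqcup\{\beta\}$ and $\lambda\notin\Z\Theta+2X^*$, then some
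cocharacter is even on all roots and odd on $\lambda$.
\end{lem}

\begin{proof}
Here $\lambda$ is an odd multiple of $\omega_\beta$, and we may discard the
components of $\Sigma$ that do not contain $\beta$. Suppose that the claim
fails. Then $\lambda\equiv\gamma$ for some
$\gamma=\sum_\sigma a_\sigma\sigma\in\Z\Sigma$, and $a_\beta$ is odd by
hypothesis. Normalize the inner product so that the shortest roots have squared
length $2$. Then $\Z\Sigma$ is an even lattice, and
$d_\sigma:=|\sigma|^2/2\in\{1,2,3\}$. As $\pair\gamma{\sigma^\vee}$ is odd
exactly for $\sigma=\beta$, the even number
\[
(\gamma,\gamma)=\sum_{\sigma\in\Sigma}a_\sigma d_\sigma\pair\gamma{\sigma^\vee}
\]
has the parity of $d_\beta$. So there are two root lengths, and $\beta$ is
long.

Next, choose $\mu$ even on $\Theta$ and odd on $\lambda$. The coefficient
$\pair{\omega_\beta}\mu$ of $\beta^\vee$ in $\mu$ is odd. Since the claim
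fails, $\pair\sigma\mu$ is odd exactly for $\sigma=\beta$. The same computation
in the dual root system now shows that $\beta^\vee$ is long. So $\beta$ is
short, a contradiction.
\end{proof}

\section{The proofs}
\subsection{Vanishing}\label{sec:vanishing}
\begin{proof}[Proof of Theorem~\ref{thm:main}, `only if']
Let $\lambda\notin\Z\Theta+2X^*$, and take $\alpha$ as in
Lemma~\ref{lem:fixed}. Then $\alpha\notin\Q\Theta$, since
$\pair\lambda{\alpha^\vee}\neq0$. A base of the intersection of a root system
with a subspace extends to a base of the root system
\cite[VI, \S1.7, Proposition~24]{Bou}. So $\Theta$ extends to a base
$\Theta'=\Theta\sqcup\{\beta\}$ of $R\cap(\Q\Theta+\Q\alpha)$, and $\Theta'$
extends to a base of $R$. Passing to this base changes $P$ but not $L$. By
\eqref{eq:levi} we may thus assume that $\Theta'\subset\Sigma$.

The derived group $H$ of $L_{\Theta'}$ is simply connected with base $\Theta'$,
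and $F:=P_{\Theta'}/P$ is its flag variety of type $\Theta$. As $\alpha$ is a
root of $H$, Lemma~\ref{lem:fixed} for $H$ shows that the restriction of
$\lambda$ satisfies the hypothesis of Lemma~\ref{lem:maximal}. We obtain a
cocharacter $\mu$ of $T\cap H$ that is even on the roots of $H$ and odd on
$\lambda$. Then $\mu(-1)$ is central in $H$. It acts trivially on $F$ and by
$-1$ on $\cL_\lambda|_F$. By Proposition~\ref{prop:central},
\[
\Wt(U\times F,\cL_\lambda|_F)=0
\]
for every smooth quasi-projective $U$.

The torsor $G\to G/P_{\Theta'}$ is Zariski locally trivial
\cite[II.1.10]{Jan}. Over an open subset $U$ on which it is trivial, the pair
$(G/P,\cL_\lambda)$ becomes $(U\times F,\cL_\lambda|_F)$. Finitely many such
subsets cover $G/P_{\Theta'}$, and their intersections are of the same kind.
Mayer--Vietoris gives $\Wt(G/P,\cL_\lambda)=0$.
\end{proof}

\subsection{Euler classes}\label{sec:euler}
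Let $C=\{\theta_1,\dots,\theta_{2m-1}\}$ be a component of $\Theta$ of type
$A_{2m-1}$, and put $\omega:=\omega_{\theta_1}$. The simple $L$-module $V_C$ of
highest weight $\omega$ restricts to the standard representation of the
corresponding factor $\SL_{2m}$. Its weights are
$\omega-\theta_1-\dots-\theta_j$ for $0\leq j<2m$, so
\[
\det V_C\equiv\theta_1+\theta_3+\dots+\theta_{2m-1}.
\]
Let $\cV_C$ be the associated vector bundle on $G/P$.

\begin{lem}\label{lem:euler}
Let $\lambda$ be a character of $P$ with
$\lambda\notin\Z(\Theta\setminus\{\theta_1\})+2X^*$. Then multiplication by
$e(\cV_C)$ is an isomorphism
$\Wt(G/P,\cL_\lambda\otimes\det\cV_C)\to\Wt(G/P,\cL_\lambda)$.
\end{lem}

\begin{proof}
The bundle of lines in $\cV_C$ is $Y:=G/P_{\Theta\setminus\{\theta_1\}}$, with
tautological line bundle $\cL_\omega$. So $\cV_C^\times=\cL_\omega^\times$. By
\S\ref{sec:vanishing}, $\Wt(Y,\cL_\lambda)=0$. Likewise
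$\Wt(Y,\cL_{\lambda+\omega})=0$, because
$\theta_1^\vee+\theta_3^\vee+\dots+\theta_{2m-1}^\vee$ is even on $\Theta$ and
odd on $\lambda+\omega$. Sequence \eqref{eq:gysin} for $\cL_\omega$ now gives
$\Wt(\cV_C^\times,\cL_\lambda)=0$, and sequence \eqref{eq:gysin} for $\cV_C$
gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
We show by induction on $|S|$ that multiplication by $\prod_Ce(\cV_C)$ is
bijective, where $C$ runs over the components meeting $S$. For empty $S$ there
is nothing to prove. Otherwise let $C$ be such a component. Since
$\gamma_S\equiv\lambda$, every node of the chain $C$ has an even number of
neighbours in $S$. So $C$ is of type $A_{2m-1}$ and
$S\cap C=\{\theta_1,\theta_3,\dots,\theta_{2m-1}\}$. By (ii),
Lemma~\ref{lem:euler} applies.

It remains to check (ii) for $\lambda+\det V_C\equiv\gamma_{S\setminus C}$. If
this character is congruent to $\gamma_{S'}$, then by (ii) for $\lambda$ the
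symmetric difference of $S'$ and $S\cap C$ contains $S$. So $S'$ contains
$S\setminus C$.
\end{proof}

\subsection{Non-vanishing}
\begin{proof}[Proof of Theorem~\ref{thm:main}, `if']
Let $S\subset\Theta$ be minimal with $\lambda\equiv\gamma_S$. The roots in $S$
are pairwise orthogonal. Otherwise some component of $S$ would have two end
nodes. Each end node $\theta$, with its unique neighbour $\theta'\in S$, would
satisfy $\pair{\theta'}{\theta^\vee}=-2$, since $\pair{\gamma_S}{\theta^\vee}$
is even. But the Cartan matrix of a connected Dynkin diagram has at most one
entry $-2$.

Thus Theorem~\ref{thm:free} applies to the flag variety $G/P_S$. Its Witt ring
is non-zero, as it has a rational point. Put $M:=L_S$, and let $V_\theta$ be
the two-dimensional $M$-module with weights $\omega_\theta$ and
$\omega_\theta-\theta$. Using \eqref{eq:levi}, we find that
\begin{equation}\label{eq:product}
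\prod_{\theta\in S}e(\cV_\theta)\neq0\quad\text{on }G/M .
\end{equation}
We show that this class comes from $G/L$, up to invertible factors.

Let $\xi:=\frac12(\lambda+\gamma_S)\in X^*$. Its orbit $\Weyl_S\xi$ consists of
the weights $\frac12\lambda+\sum_{\theta\in S}\pm\frac12\theta$. Let $E$ be the
simple $L$-module whose highest weight lies in $\Weyl_\Theta\xi$. In any
characteristic, $E$ has only scalar endomorphisms, its weights lie in
$\xi+\Z\Theta$ and in the convex hull of $\Weyl_\Theta\xi$, and the extremal
weights $\Weyl_\Theta\xi$ have multiplicity one \cite[II.2]{Jan}. The simple
module $E^*\otimes k_\lambda$ has the extremal weight
$\lambda-\xi\in\Weyl_S\xi$, so it is isomorphic to $E$. Hence $E$ carries a
non-degenerate invariant form with values in $k_\lambda$, which is symmetric or
alternating. The associated bundle defines a class
$[\cE]\in\Wt(G/L,\cL_\lambda)$.

As an $M$-module, $E$ is the direct sum over $c\in X^*/\Z S$ of the submodules
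$E_c$ spanned by the weight spaces with weights in $c$. The form pairs $E_c$
with $E_{\lambda-c}$, so the summands with $c\neq\lambda-c$ make up a
hyperbolic module. If $\nu$ is a weight of $E$ in a coset with $c=\lambda-c$,
then $2(\nu-\xi)\in\Z S\cap2\Z\Theta=2\Z S$. So
\[
\nu=\tfrac12\lambda+\sum_{\theta\in S}n_\theta\theta
\qquad\text{with }n_\theta\in\tfrac12+\Z .
\]
These summands are orthogonal and $|\nu|\leq|\xi|$, which forces
$n_\theta=\pm\frac12$. What is left of $E$ therefore has the weights
$\Weyl_S\xi$, each once, so it is the simple $M$-module of highest weight
$\xi$. The same holds for
\[
k_\chi\otimes\bigotimes_{\theta\in S}V_\theta^*,
\qquad\text{where }\chi:=\xi+\sum_{\theta\in S}(\omega_\theta-\theta)
\]
is a character of $M$. The product of the wedge forms is an invariant
$k_\lambda$-valued form on this module, and such a form is unique up to a
scalar. So the pull-back of $[\cE]$ to $G/M$ equals
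\[
\form a\,[\cL_\chi]\prod_{\theta\in S}e(\cV_\theta)
\]
for some $a\in k^\times$. By \eqref{eq:product}, $[\cE]\neq0$, and we conclude
by \eqref{eq:levi}.
\end{proof}

\subsection{The marks}
\begin{proof}[Proof of Corollary~\ref{cor:marks}]
Call $S\subset\Theta$ even if $\pair{\gamma_S}{\theta^\vee}$ is even for all
$\theta\in\Theta$. By Theorem~\ref{thm:main}, the twists with non-zero Witt
groups are, modulo two, the weights
\[
\gamma_S\equiv\sum_{\beta\text{ white}}\pair{\gamma_S}{\beta^\vee}\,\omega_\beta
\qquad\text{with $S$ even.}
\]
The even sets form a vector space over $\Z/2$, which is the direct sum of the
corresponding spaces for the components $C$ of $\Theta$. For adjacent nodes
$\theta$ and $\sigma$, the number $\pair\theta{\sigma^\vee}$ is odd unless they
are joined by a double edge with $\sigma$ short. So if we disregard $\theta$ in
that one situation, $S$ is even when every node of $\Theta$ has an even number
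of neighbours in $S$. Working inwards from the ends of $C$ gives the following
bases.
\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
\toprule
$A_l$, $l$ even & none & $D_l$, $l$ odd & $\{l-1,l\}$\\
$A_l$, $l$ odd & $\{1,3,\dots,l\}$ & $D_l$, $l$ even & $\{l-1,l\}$, $\{1,3,\dots,l-1\}$\\
$B_l$ & $\{i\leq l: i\text{ odd}\}$ & $E_6$ & none\\
$C_l$ & $\{l\}$ & $E_7$ & $\{2,5,7\}$\\
\bottomrule
\end{tabular}
\end{center}
Components of type $E_8$, $F_4$ or $G_2$ have no white neighbours and can be
ignored.

A white node has at most one neighbour in $C$. So for an even set $S\subset C$,
the weight $\gamma_S$ is congruent to the mark formed by the white neighbours
of $S$, except for one attached as the short end of a double edge. For the sets
listed, the non-empty marks so obtained are those of \S\ref{sec:marks}. Here,
for $D_4$ and $D_6$ in $E_n$, we choose the numbering in which $\theta_{l-1}$
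is the short arm of $E_n$, so that each basis element meets at most one white
neighbour.
\end{proof}

\subsection{The counterexample}
For this proof alone we use push-forwards along proper maps, together with
their functoriality and projection formula \cite{CH}.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $d=\dim G/P$, let $\mathcal K$ be the canonical bundle, and let $\iota$ be
the inclusion of a point. The class
$c:=\iota_*\form1\in\W^d(G/P,\mathcal K)\cong\W^d(G/P)$ is non-zero, because
its push-forward to the point is $\form1$. For $\zeta\in\W^i(G/P,\cL)$ we have
$c\,\zeta=\pm\iota_*\iota^*\zeta$, so it suffices to show that
$\iota^*\zeta=0$.

We have $\W^i(k)=0$ for $i\neq0$ in $\Z/4$, and $\W^0(k)=\Z/2$ is detected by
the rank. If $\zeta\in\W^0(G/P,\cL)$ is represented by a complex
$\cE\simeq\cE^*\otimes\cL$, then $(\det\cE)^2\cong\cL^{\rk\cE}$. As $\cL$ is not
a square, $\rk\cE$ is even.
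\end{proof}

\end{document}
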